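\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}%
 {\XXint\textstyle\scriptstyle{#1}}{\XXint\scriptstyle\scriptscriptstyle{#1}}%
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
 \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\vint}{\Xint-}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\dhat}{\hat{d}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\gh}{\hat{g}}
\newcommand{\la}{\lambda}
\newcommand{\lah}{\hat{\lambda}}
\newcommand{\binfty}{{\boldsymbol{\infty}}}
\newcommand{\CPI}{C_{\rm PI}}
\newcommand{\R}{\mathbf{R}}

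\title{A short proof of the Poincar\'e inequality\\
for sphericalizations of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small
{\bf Abstract.}
Bj\"orn, Bj\"orn and Li proved that a $p$-Poincar\'e inequality passes from a
complete unbounded metric space, with a doubling measure and an annular
connectedness property, to its sphericalization with a suitable power weight.
We give a short proof of their theorem, starting from the definitions.
The oscillation of a function is estimated on each dyadic annulus around the
point at infinity, using a bounded number of balls, and these estimates are
summed as a geometric series.
The proof covers all $p\ge1$ and the full range of weights, is quantitative,
and does not use completeness.}

\medskip
\noindent{\small\emph{Key words and phrases}:
Annular connectedness, doubling measure, metric space, Poincar\'e inequality,
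sphericalization.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 31E05; Secondary: 26D10, 30L10, 30L15.}

\section{Introduction}

Stereographic projection turns questions about infinity in $\R^n$ into local
questions at one point of the sphere. Sphericalization does the same for
metric spaces. To be useful in nonlinear potential theory, it has to carry over
the doubling condition and the Poincar\'e inequality.
Bj\"orn--Bj\"orn--Li~\cite{BBL} recently established this for a family of
measures which includes one that leaves $p$-harmonic functions invariant.
The purpose of this note is to give a simpler proof.

Let $(X,d)$ be an unbounded metric space, with a Borel measure $\mu$ which is
positive and finite on balls. Fix $a\in X$ and $q>0$, let
$\Xh=X\cup\{\binfty\}$, and put
\[
 |x|=d(x,a),\qquad h(x)=\frac1{1+|x|},\qquad h(\binfty)=0 .
\]
Set $d_a(x,y)=h(x)h(y)d(x,y)$ for $x,y\in X$, and
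$d_a(x,\binfty)=d_a(\binfty,x)=h(x)$ for $x\in\Xh$.
The \emph{sphericalization} of Bonk--Kleiner~\cite{BK} is the set $\Xh$ with
the metric
\[
 \dhat(x,y)=\inf\biggl\{\sum_{j=1}^n d_a(x_{j-1},x_j):
   n\ge1,\ x_j\in\Xh,\ x_0=x,\ x_n=y\biggr\}.
\]
As in \cite{BBL19} and~\cite{BBL}, it carries the measure $\muh=\muh_q$ given by
\[
 d\muh=h^q\,d\mu \quad\text{on }X,\qquad \muh(\{\binfty\})=0 .
\]

The admissible exponents $q$ are identified by the following result, which is
Theorem~1.1 in~\cite{BBL}. (Uniform perfectness is recalled in
Section~\ref{sect-doubling}.)

\begin{thm}\label{thm-doubling}
Let $\mu$ be doubling and let $X$ be uniformly perfect at $a$ for radii $\ge1$.
For $\muh$ to be doubling, it is necessary and sufficient that
\begin{equation}\label{eq-growth}
 \frac{\mu(B(a,r))}{\mu(B(a,R))}\ge C_s\Bigl(\frac rR\Bigr)^s,
 \qquad 1\le r\le R<\infty,
\end{equation}
for some $0<s<q$ and $C_s>0$.
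\end{thm}

Our main concern is the next result. For complete $X$ it is the main theorem
of~\cite{BBL} (Theorems~1.2 and~5.3 there). The quantitative statement is
Theorem~\ref{thm-main} below.

\begin{thm}\label{thm-main-intro}
Let $1\le p<\infty$ and $0<s<q$. Suppose that $\mu$ is a doubling measure which
satisfies \eqref{eq-growth} and supports a $p$-Poincar\'e inequality, and that
$X$ is annularly connected for large radii around $a$
\textup{(}Definition~\ref{def-ann}\/\textup{)}.
Then a $p$-Poincar\'e inequality holds on $(\Xh,\dhat,\muh)$.
\end{thm}

Poincar\'e inequalities on $\Xh$ were obtained for other measures by
Li--Shanmugalingam~\cite{LS} and Durand-Cartagena--Li~\cite{DL}, and for Ahlfors
regular $\mu$ in~\cite{BBL19}. For uniform spaces, and a sphericalization defined
by path integrals, see Gibara--Korte--Shanmugalingam~\cite{GKS} and
Korte--Rogovin--Shanmugalingam--Takala~\cite{KRST1},~\cite{KRST2}.
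The consequences of Theorem~\ref{thm-main-intro} for $p$-harmonic functions,
where $q=2p$, are worked out in \cite[Section~7]{BBL} and are not repeated here.

The difficulty in Theorem~\ref{thm-main-intro} lies in the balls around
$\binfty$. In~\cite{BBL}, such a ball is covered by Whitney balls, each of which
is chained to a central one with the help of Semmes's quasiconvexity theorem.
A ball with large energy is selected from every chain, and a second covering
argument gives a weak type estimate, which is then summed over level sets.
Large balls are treated separately, through the semilocal theory of
Bj\"orn--Bj\"orn~\cite{BBsemi}.

We use none of these steps. Instead, we approximate the function $u$ by a
single constant $c_k$ on each dyadic annulus $S_k=\{r_{k+1}\le h\le r_k\}$ and
integrate the triangle inequality
\begin{equation}\label{eq-key}
 |u-c_0|\le\sum_{k=0}^\infty
   \bigl(|u-c_k|\chi_{S_k}+|c_{k+1}-c_k|\chi_{\{h\le r_k\}}\bigr)
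 \quad\text{on }\{0<h\le r_0\}.
\end{equation}
The $k$th term involves only one scale, and its integral is at most a constant
times $2^{-k}$ times the desired bound. Large balls are included by taking
$r_0=1$.

The closest precedent for this approach is in
Grigor'yan--Saloff-Coste~\cite[Sections~3--5]{GSC}, to whom the idea of going
from remote balls to central balls by way of connected annuli should be credited.
They treat $L^2$ inequalities on weighted manifolds, and glue the local
estimates by means of a discrete Poincar\'e inequality on a weighted graph.
Their scheme was developed by Minerbe~\cite{Min} and Tewodrose~\cite{Tew} for
weighted Sobolev inequalities, and by Mosca~\cite{Mos} for Harnack inequalities
near a singular point. Our observation is that it suits sphericalizations, and
that the gluing reduces to \eqref{eq-key} since the oscillation is measured
in~$L^1$. The routine parts, namely the doubling property and the balls far from
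$\binfty$, are condensed from the corresponding arguments in~\cite{BBL}.
They are proved in full, so that nothing below depends on that paper.

Section~\ref{sect-prelim} contains the definitions, and the metrics $d$ and
$\dhat$ are compared in Section~\ref{sect-sph}.
Theorems~\ref{thm-doubling} and~\ref{thm-main-intro} are proved in
Sections~\ref{sect-doubling} and~\ref{sect-PI}, respectively.

\section{Upper gradients and Poincar\'e inequalities}\label{sect-prelim}

\emph{From here on, $1\le p<\infty$, and $X$, $\mu$, $a$ and $q$ are as in the
introduction.}

\medskip

For background, see Bj\"orn--Bj\"orn~\cite{BBbook} or
Heinonen--Koskela--Shanmugalingam--Tyson~\cite{HKST}.
Balls are open, and $\tau B=B(x,\tau r)$ if $B=B(x,r)$.
The symbols $\lesssim$ and $\simeq$ denote one- and two-sided inequalities up to
factors depending only on $p$, $q$ and the constants in the hypotheses.

We call $\mu$ \emph{doubling} if $0<\mu(2B)\le C_\mu\mu(B)<\infty$ for all
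balls $B$. For such a measure,
\begin{equation}\label{eq-close}
 \mu(B(x,r))\simeq\mu(B(x',r'))
 \quad\text{if } r\simeq r' \text{ and } d(x,x')\lesssim r,
\end{equation}
because each of the two balls lies in a fixed dilate of the other.

An \emph{upper gradient} of $u:X\to[-\infty,\infty]$ is a Borel function
$g:X\to[0,\infty]$ such that $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every
nonconstant rectifiable curve $\gamma$, where $x$ and $y$ are its endpoints.
If $u(x)$ or $u(y)$ is infinite, the integral is required to be infinite.

\begin{deff}
A \emph{$p$-Poincar\'e inequality} with \emph{dilation} $\la\ge1$ holds on $X$ if
there is a constant $\CPI$ such that
\begin{equation}\label{eq-PI}
 \vint_B|u-u_B|\,d\mu\le\CPI\, r\biggl(\vint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for each ball $B=B(x,r)$ and each $u\in L^1(X)$ with upper gradient $g$.
Barred integrals are mean values, and $u_B=\vint_Bu\,d\mu$.
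\end{deff}

To prove such an inequality, it is enough to do so with some constant $c$ in
place of $u_B$, since $\vint_B|u-u_B|\,d\mu\le2\vint_B|u-c|\,d\mu$.
For a doubling measure, the dilation can always be increased.
The following two facts are standard.

\begin{lem}\label{lem-local}
Suppose that a $p$-Poincar\'e inequality with dilation $\la$ holds on $X$, and
let $B$ be a ball.
\begin{itemize}
\item[\textup{(a)}]
Inequality \eqref{eq-PI} holds if $u\in L^1(2\la B)$ and $g$ is an upper
gradient of $u$ in $2\la B$.
\item[\textup{(b)}]
If two disjoint open sets cover $2\la B$, then only one of them meets $B$.
In particular, $X$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $u=0$ outside $2\la B$ and redefine $g=\infty$ outside $\la B$.
A nonconstant rectifiable curve which is not contained in $2\la B$ has positive
length outside $\la B$. Hence $g$ is now an upper gradient of $u$ in $X$.

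(b) The characteristic function of one of the sets is locally constant in
$2\la B$, and so has the upper gradient $0$ there. By (a), it is a.e.\ constant
in $B$. The claim follows, as nonempty open sets have positive measure.
\end{proof}

\section{Balls and curves in the sphericalization}\label{sect-sph}

For $x,y\in X$ we have
$\bigl||x|-|y|\bigr|\le d(x,y)\le(1+|x|)(1+|y|)$.
Multiplication by $h(x)h(y)$ gives $|h(x)-h(y)|\le d_a(x,y)\le1$, which is also
true if $x$ or $y$ equals $\binfty$. Consequently,
\begin{equation}\label{eq-Lip}
 |h(x)-h(y)|\le\dhat(x,y)\le d_a(x,y)\le1
 \quad\text{and}\quad \dhat(x,\binfty)=h(x)
\end{equation}
for all $x,y\in\Xh$. We write $\Bh(x,r)$ for balls with respect to $\dhat$.

\begin{lem}\label{lem-balls}
If $0<r\le\frac12h(x)$, then $\frac12h(x)\le h\le\frac32h(x)$ in $\Bh(x,r)$, and
\[
 B\biggl(x,\frac{r}{2h(x)^2}\biggr)\subset\Bh(x,r)
 \subset B\biggl(x,\frac{4r}{h(x)^2}\biggr).
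\]
\end{lem}

\begin{proof}
The bounds for $h$ follow from \eqref{eq-Lip}. If $y$ lies in the first ball, then
\[
 \frac1{h(y)}\ge\frac1{h(x)}-d(x,y)\ge\frac1{2h(x)},
\]
and so $\dhat(x,y)\le2h(x)^2d(x,y)<r$.
If $y\in\Bh(x,r)$, choose $x=x_0,\dots,x_n=y$ with $\sum_jd_a(x_{j-1},x_j)<r$.
All the $x_j$ belong to $\Bh(x,r)$, so $h(x_j)\ge\frac12h(x)$, and in particular
$x_j\in X$. Therefore
$r>\frac14h(x)^2\sum_jd(x_{j-1},x_j)\ge\frac14h(x)^2d(x,y)$.
\end{proof}

It follows that $\dhat$ is indeed a metric, and that it induces the original
topology on $X$. Moreover, since $\dhat(x,y)\le h(x)h(y)d(x,y)$, every
$d$-rectifiable curve in $X$ is $\dhat$-rectifiable, and the two arc lengths
satisfy $d\hat s\le h^2\,ds$. This proves the next lemma.

\begin{lem}\label{lem-ug}
If $\gh$ is an upper gradient of $u$ in $(\Xh,\dhat)$, then $h^2\gh$ is an upper
gradient of $u$ in $(X,d)$.
\end{lem}

\section{The doubling property of the sphericalized measure}\label{sect-doubling}

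\emph{In this section, $\mu$ is doubling and $X$ is uniformly perfect at $a$ for
radii $\ge1$. The latter means that there is $\kappa>1$ such that
$B(a,\kappa R)\setminus B(a,R)\ne\varnothing$ for all $R\ge1$.}

\medskip

Let $m(r)=r^q\mu(B(a,1/r))$. Then $m(r)\simeq m(r')$ when $r\simeq r'$, and
\eqref{eq-growth} can be rewritten as
\begin{equation}\label{eq-m}
 m(\rho)\le\frac1{C_s}\Bigl(\frac\rho r\Bigr)^{q-s}m(r),
 \qquad 0<\rho\le r\le1 .
\end{equation}
Lemma~\ref{lem-balls} shows that
\begin{equation}\label{eq-small}
 \muh(\Bh(x,r))\simeq h(x)^q\mu\bigl(B(x,r/h(x)^2)\bigr)
 \quad\text{if } 0<r\le\tfrac12h(x).
\end{equation}
For $z\in X$ we have $d(z,a)<1/h(z)$, so \eqref{eq-small} and \eqref{eq-close}
give
\begin{equation}\label{eq-Bz}
 \muh(\Bh_z)\simeq m(h(z)),\quad\text{where }\Bh_z=\Bh(z,\tfrac14h(z)).
\end{equation}
Finally, for each $0<r\le1$ we fix a point $z_r$ with $4/r\le|z_r|<4\kappa/r$.
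It satisfies $r/(5\kappa)\le h(z_r)\le r/4$.

\begin{proof}[Proof of Theorem~\ref{thm-doubling}]
\emph{Sufficiency.}
The set $\{\frac12r\le h\le r\}$ lies in $B(a,2/r)$, so its $\muh$-measure is at
most $C_\mu m(r)$. Since $s<q$, we get from \eqref{eq-m} that
\begin{equation}\label{eq-tail}
 \muh(\{h\le r\})\lesssim\sum_{k=0}^\infty m(2^{-k}r)\lesssim m(r),
 \qquad 0<r\le1 .
\end{equation}
In particular, $\muh$ is finite, and it is clearly positive on balls.

The inequality $\muh(\Bh(x,2r))\lesssim\muh(\Bh(x,r))$ is trivial if $r>1$, and
follows from \eqref{eq-small} if $4r\le h(x)$. So let $r\le1$ and $h(x)<4r$.
Take $z=x$ if $h(x)\ge\frac14r$. Otherwise take $z=z_r$, in which case
$\dhat(x,z)\le h(x)+h(z)<\frac12r$. Either way, $h(z)\simeq r$ and
$\Bh_z\subset\Bh(x,r)$. As $h\le\min\{6r,1\}$ in $\Bh(x,2r)$, we conclude from
\eqref{eq-tail} and \eqref{eq-Bz} that
\[
 \muh(\Bh(x,2r))\lesssim m(r)\simeq\muh(\Bh_z)\le\muh(\Bh(x,r)).
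\]

\emph{Necessity} (not used in Section~\ref{sect-PI}).
Let $\muh$ be doubling, $v(r)=\muh(\Bh(\binfty,r))$ and
$\varepsilon=1/(10\kappa)$. By \eqref{eq-close} for $\muh$, and \eqref{eq-Bz},
\[
 v(r)\simeq\muh(\Bh_{z_r})\simeq m(r),\qquad 0<r\le1 .
\]
Since $\Bh_{z_r}\subset\Bh(\binfty,r)\setminus\Bh(\binfty,\varepsilon r)$, there is
therefore $0<\delta<q$ such that $v(\varepsilon r)\le\varepsilon^\delta v(r)$ for
all $0<r\le1$. Iteration yields $v(\rho)\lesssim(\rho/r)^\delta v(r)$ for
$0<\rho\le r\le1$, and hence \eqref{eq-m} with $s=q-\delta$.
\end{proof}

\section{The Poincar\'e inequality on the sphericalization}\label{sect-PI}

We use the connectivity condition from \cite[Definition~5.2]{BBL}; compare the
relatively connected annuli in \cite[Definition~5.1]{GSC}.

\begin{deff}\label{def-ann}
Let $A,R_A\ge1$. The space $X$ is \emph{annularly connected for large radii
around $a$}, with these constants, if for every $R\ge R_A$, each pair of points
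on the sphere $\{x:|x|=R\}$ lies on a curve in
$B(a,AR)\setminus\overline{B(a,R/A)}$. The curve may have infinite length.
\end{deff}

\begin{thm}\label{thm-main}
Under the hypotheses of Theorem~\ref{thm-main-intro}, let $\la$ be the dilation
in the $p$-Poincar\'e inequality on $X$, and put $M=\max\{A,2R_A\}$.
Then $\muh$ is doubling, and a $p$-Poincar\'e inequality with dilation
$\lah=50\la M$ holds on $(\Xh,\dhat,\muh)$.
The constants depend only on $p$, $q$, $s$, $C_s$, $C_\mu$, $\CPI$, $\la$, $A$
and $R_A$.
\end{thm}

In particular, the dilation $100\la M$ stated in~\cite{BBL} is admissible.

\medskip

\emph{The hypotheses of Theorem~\ref{thm-main} are in force for the rest of the
section.}

\medskip

By Lemma~\ref{lem-local}\,(b), $X$ is connected. As $X$ is unbounded, $h$ takes
every value in $(0,1]$. Thus Section~\ref{sect-doubling} applies with $\kappa=2$,
and $\muh$ is doubling. For $0<r\le1$, consider the annuli
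\[
 S(r)=\{\tfrac12r\le h\le r\}
 \quad\text{and}\quad
 W(r)=\Bigl\{\frac{r}{5\la M}<h<Mr\Bigr\}\supset S(r).
\]
A \emph{$t$-chain} is a finite sequence in which consecutive points are at
$\dhat$-distance less than $t$. A set is \emph{$t$-separated} if its points are
at mutual $\dhat$-distance at least $t$.

\begin{lem}\label{lem-chain}
For all $0<r\le1$ and $t>0$, any two points in $S(r)$ are joined by a $t$-chain
in $W=W(r)$.
\end{lem}

\begin{proof}
Let $R=1/r-1$ and fix a point $z$ on the sphere $\Sigma=\{h=r\}=\{y:|y|=R\}$.
Let $U$ be the set of points which can be reached from $z$ by $t$-chains in $W$.
Both $U$ and $W\setminus U$ are open, and it suffices to show that
$S(r)\subset U$. The ball $B=B(a,2/r)$ contains $S(r)$, and $h>r/(5\la)$ in
$2\la B$.

If $R<R_A$, then $Mr>1$, so $U$ and $W\setminus U$ cover $2\la B$.
As $z\in B\cap U$, Lemma~\ref{lem-local}\,(b) gives $B\subset U$.

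If $R\ge R_A$, then $r/M<h<Mr$ on the curves provided by
Definition~\ref{def-ann}. They thus lie in $W$, and so $\Sigma\subset U$.
Hence the disjoint open sets
\[
 U\cup\{h>r\}\quad\text{and}\quad(W\setminus U)\cap\{h<r\}
\]
cover $2\la B$. By Lemma~\ref{lem-local}\,(b), the first one contains $B$, and
therefore $S(r)\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\gh$ be an upper gradient of $u\in L^1(\Xh,\muh)$, and let $\Bh=\Bh(x,r)$
be any ball in $\Xh$.

\medskip
{\bf Case 1:} $16\la r\le h(x)$.
Put $B=B(x,4r/h(x)^2)$. Lemma~\ref{lem-balls}, used with the radii $r$ and
$8\la r$, shows that
\[
 \Bh\subset B\subset\la B\subset8\la\Bh
\]
and that $h\simeq h(x)$ in $8\la\Bh$. These four sets have comparable
$\muh$-measures, and $d\muh\simeq h(x)^q\,d\mu$ on them.
With $c=\vint_Bu\,d\mu$, Lemmas~\ref{lem-local}\,(a) and~\ref{lem-ug} give
\begin{align*}
 \vint_{\Bh}|u-c|\,d\muh\lesssim\vint_B|u-c|\,d\mu
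 &\lesssim\frac r{h(x)^2}\biggl(\vint_{\la B}(h^2\gh)^p\,d\mu\biggr)^{1/p}\\
 &\lesssim r\biggl(\vint_{8\la\Bh}\gh^p\,d\muh\biggr)^{1/p}.
\end{align*}
This is the Poincar\'e inequality for $\Bh$, with dilation $8\la\le\lah$.

\medskip
{\bf Case 2:} $h(x)<16\la r$.
For $k=0,1,\dots$, let
\[
 r_k=2^{-k}\min\{17\la r,1\},\quad S_k=S(r_k),\quad W_k=W(r_k),\quad
 v_k=\muh(\{h\le r_k\}).
\]
By \eqref{eq-Lip},
\[
 \Bh\subset\{h\le r_0\}\subset\Bh(\binfty,2Mr_0)\subset\lah\Bh ,
\]
so that $\muh(\Bh)\simeq v_0\simeq\muh(\lah\Bh)$. Put
\[
 \Delta_k=r_kv_k^{1-1/p}\biggl(\int_{\lah\Bh}\gh^p\,d\muh\biggr)^{1/p}.
\]
As $r_0\lesssim r$, it is enough to find a constant $c_0$ such that
\begin{equation}\label{eq-goal}
 \int_{\{h\le r_0\}}|u-c_0|\,d\muh\lesssim\Delta_0 .
\end{equation}
Note that $\Delta_k\le2^{-k}\Delta_0$, because $v_k\le v_0$ and $p\ge1$.
No comparison constant below depends on $k$.

\medskip
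{\bf Step 1:} (One annulus)
Let $t_k=r_k/(160\la^2M)$. We claim that there is a constant $c_k$ such that
\begin{equation}\label{eq-annulus}
 \int_{\Bh(y,2t_k)}|u-c_k|\,d\muh\lesssim\Delta_k
 \quad\text{for all }y\in S_k .
\end{equation}
By \eqref{eq-close} for $\muh$, every ball with centre in $W_k\cup\{\binfty\}$ and
radius $\simeq r_k$ has measure $\simeq v_k$. The balls of radius $\frac12t_k$
around the points of a $t_k$-separated subset of $W_k$ are disjoint and lie in
$\Bh(\binfty,2Mr_k)$. Such a subset therefore has at most $N$ points, where
$N\lesssim1$.

For $y\in W_k$, let $f(y)=\vint_{\Bh(y,2t_k)}u\,d\muh$.
Since $32\la t_k<h(y)$, Case~1 applies to $\Bh(y,2t_k)$. The dilated ball
$\Bh(y,16\la t_k)$ lies in $\Bh(\binfty,2Mr_k)\subset\lah\Bh$, and hence
\begin{equation}\label{eq-f}
 \int_{\Bh(y,2t_k)}|u-f(y)|\,d\muh\lesssim\Delta_k .
\end{equation}
If $y,y'\in W_k$ and $\dhat(y,y')<t_k$, then integrating
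$|f(y)-f(y')|\le|u-f(y)|+|u-f(y')|$ over $\Bh(y,t_k)\subset\Bh(y',2t_k)$ gives
\begin{equation}\label{eq-ff}
 v_k|f(y)-f(y')|\lesssim\Delta_k .
\end{equation}
By Lemma~\ref{lem-chain}, any two points in $S_k$ are joined by a $t_k$-chain in
$W_k$. In such a chain with as few points as possible, the points with even
indices are $t_k$-separated, so the chain has at most $2N$ points.
Thus \eqref{eq-ff} holds for all $y,y'\in S_k$. In view of \eqref{eq-f}, any value
of $f$ on $S_k$ will do as $c_k$ in \eqref{eq-annulus}.

\medskip
{\bf Step 2:} (Summation)
The balls $\Bh(y,2t_k)$, with $y$ in a maximal $t_k$-separated subset of $S_k$,
cover $S_k$, and there are at most $N$ of them. So \eqref{eq-annulus} yields
\[
 \int_{S_k}|u-c_k|\,d\muh\lesssim\Delta_k\le2^{-k}\Delta_0 .
\]
Next take $y$ with $h(y)=r_{k+1}$. Then $y\in S_k\cap S_{k+1}$, and
$t_k=2t_{k+1}$. Using \eqref{eq-annulus} for both $k$ and $k+1$, we get
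\[
 v_k|c_{k+1}-c_k|\lesssim\int_{\Bh(y,t_k)}\bigl(|u-c_k|+|u-c_{k+1}|\bigr)\,d\muh
 \lesssim2^{-k}\Delta_0 .
\]
Each point of $\{0<h\le r_0\}$ belongs to some $S_n$. There,
$|u-c_0|\le|u-c_n|+\sum_{k<n}|c_{k+1}-c_k|$, and $h\le r_k$ for all $k<n$.
This verifies \eqref{eq-key}. Integrating it, and recalling that
$\muh(\{\binfty\})=0$, we arrive at
\begin{align*}
 \int_{\{h\le r_0\}}|u-c_0|\,d\muh
 &\le\sum_{k=0}^\infty\biggl(\int_{S_k}|u-c_k|\,d\muh+v_k|c_{k+1}-c_k|\biggr)\\
 &\lesssim\sum_{k=0}^\infty2^{-k}\Delta_0=2\Delta_0 ,
\end{align*}
which is \eqref{eq-goal}.
\end{proof}

\end{document}
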